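\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}

\begin{document}
\title[Convergence to a Universal Profile]{Convergence to a Universal Profile for the Mean Curvature Flow with Unbounded Boundary Slopes in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K93, 53E10, 35B40, 35D40}
\keywords{Mean curvature flow, Robin condition, traveling wave, strong comparison principle, asymptotic behavior}

\begin{abstract}
We study the mean curvature flow of a graph $u(x,t)$ over an arbitrary smooth, uniformly convex domain $\Omega\subset\R^n$, $n\ge2$, with boundary slope $u_\nu=b(x)g(u)$, where $g$ is unbounded. For $n=1$ and $u_\nu=u$, Lou, Wang and Yuan proved convergence to a grim reaper. For $n\geq2$, the asymptotic behavior was known only for radial solutions. We prove that, under the Robin condition $u_\nu=b(x)u$, every positive solution satisfies $e^{-\lambda t}u\to Ae^{\vp}$ uniformly, where $A>0$ and $(\lambda,\vp)$ is the unique solution of a Neumann eigenvalue problem for the level set mean curvature operator. For a large class of functions $g$, the solution is global if and only if $\int^\infty ds/g(s)=\infty$, and its behavior is then governed by the same pair $(\lambda,\vp)$. The main step is a strong comparison principle, along the boundary, for the degenerate limiting equation.
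\end{abstract}

\maketitle

\section{Introduction}

The mean curvature flow $V=H$ in a cylinder $\Omega\times\R$ describes an interface moving in a channel, and its long-time behavior is decided by the way it meets the wall. When the interface is the graph of a function $u$ over a bounded domain $\Omega\subset\R^n$, the flow reads
\begin{equation}\label{mcf}
u_t=\Big(\delta_{ij}-\frac{u_iu_j}{1+|Du|^2}\Big)u_{ij},\qquad x\in\Omega,\ t>0 .
\end{equation}
In 1989, Huisken \cite{Hui} showed that a graph meeting the wall orthogonally converges to a constant. In 1993 and 1994, Altschuler and Wu \cite{AW1,AW2} obtained convergence to a traveling wave for prescribed contact angles, when $n=1$ and, under a convexity assumption, when $n=2$. In 2018, Ma, Wang and Wei \cite{MWW} did so in all dimensions, for uniformly convex $\Omega$ and a prescribed slope $u_\nu=b(x)$. Here $\nu$ is the outer unit normal of $\pO$.

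These results rest on a gradient bound that is uniform in time. No such bound holds if the boundary slope grows with the height. In 2012, Chou and Wang \cite{CW} found solutions escaping to infinity under Robin conditions for $n=1$. Lou, Wang and Yuan \cite{LWY} then proved that, for $u_\nu=u$, solutions with $u\ge1$ converge to the grim reaper spanning the band. Recently, Chen, Lou, Wang and Yuan \cite{CLWY} discovered that higher dimensions are different. For positive radial solutions in the unit ball with $u_\nu=u$, they proved exponential growth and, when $n\ge3$, the formula
\begin{equation}\label{radial}
u(x,t)=\big(A+o(1)\big)\,e^{(n-1)t+|x|^2/2}\qquad\text{as }t\to\infty .
\end{equation}
They left this formula open for $n=2$. Forced and power versions of the planar and radial problems are considered in \cite{PXYZ,PXY}. The proofs in \cite{LWY,CLWY} use explicit profiles and the zero number argument, and so they require a single space variable.

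\medskip

In this paper we assume no symmetry. We consider
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\displaystyle u_t=\Big(\delta_{ij}-\frac{u_iu_j}{1+|Du|^2}\Big)u_{ij}, & x\in\Omega,\ t>0,\\[2mm]
u_\nu=b(x)\,g(u), & x\in\pO,\ t>0,\\
u(x,0)=u_0(x), & x\in\Ob,
\end{array}\right.
\end{equation}
under the following standing assumptions:
\begin{itemize}
\item[(H1)] $n\ge2$, $\Omega\ni0$ is a smooth bounded domain whose boundary has positive principal curvatures, and $b\in C^\infty(\pO)$ is positive;
\item[(H2)] $g\in C^\infty((0,\infty))$ is positive, $g(s)\to\infty$ as $s\to\infty$, and $1/g$ is convex.
\end{itemize}
Examples are $g(s)=s^p$ $(p>0)$, $e^s$ and $\log(1+s)$.

As the graph steepens, its horizontal slices should move by mean curvature in $\R^n$. This suggests the degenerate eigenvalue problem
\begin{equation}\label{E}
|D\vp|\operatorname{div}\Big(\frac{D\vp}{|D\vp|}\Big)=\lambda\ \text{ in }\Omega,\qquad \vp_\nu=b\ \text{ on }\pO,\qquad \vp(0)=0 .
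\end{equation}
Our main results are as follows.

\begin{thm}\label{thm:E}
Exactly one pair $(\lambda,\vp)\in\R\times C(\Ob)$ solves \eqref{E} in the viscosity sense. Moreover, $\lambda>0$, and $\vp$ is Lipschitz in $\Ob$ and $C^1$ near $\pO$. Every uniformly continuous viscosity solution of
\begin{equation}\label{LS}
v_t=|Dv|\operatorname{div}\Big(\frac{Dv}{|Dv|}\Big)\ \text{ in }\Omega\times\R,\qquad v_\nu=b\ \text{ on }\pO\times\R
\end{equation}
equals $\lambda t+\vp(x)$ up to an additive constant.
\end{thm}

\begin{thm}\label{thm:main}
Let $u_0\in C^3(\Ob)$ be positive and satisfy the boundary condition in \eqref{P}. Set $G(s):=\int_1^s dr/g(r)$.
\begin{itemize}
\item[(i)] If $G(\infty)<\infty$, the solution $u$ of \eqref{P} becomes unbounded in finite time.
\item[(ii)] If $G(\infty)=\infty$, then $u$ is time-global and
\begin{equation}\label{conv}
G(u(x,t+s))-G(u(0,s))\to\lambda t+\vp(x)\qquad\text{as }s\to\infty,
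\end{equation}
uniformly on compact subsets of $\Ob\times\R$.
\item[(iii)] If $G(\infty)=\infty$ and $\int_1^\infty g^{-4/3}ds<\infty$, then $G(u(x,t))-\lambda t-\vp(x)$ converges to a constant, uniformly in $\Ob$. In particular, for the Robin condition $u_\nu=b(x)u$ there is $A>0$ such that
\begin{equation}\label{robin}
u(x,t)=\big(A+o(1)\big)\,e^{\lambda t+\vp(x)}\qquad\text{as }t\to\infty,\ \text{ uniformly in }\Ob .
\end{equation}
\end{itemize}
\end{thm}

Thus the speed and the profile depend neither on $u_0$ nor on $g$. For the unit ball and $b\equiv1$ we have $\lambda=n-1$ and $\vp=|x|^2/2$, so \eqref{radial} holds for all $n\ge2$ and all positive data, radial or not. We also prove sharp geometric bounds for $\lambda$, and we show that \eqref{robin} can fail if $\Omega$ is merely convex. (In \cite{CLWY} the boundary condition is introduced through a contact angle. That condition agrees with $u_\nu=u$ for radial functions but not in general, and we do not study it here.)

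The main difficulty is the rigidity in Theorem \ref{thm:E}. For $b\equiv0$, the long-time behavior of \eqref{LS} was studied by Giga, Ohnuma and Sato \cite{GOS}. For level set flows with nonzero boundary data, Jang \cite{Jang} obtained gradient bounds and asymptotic speeds, and found the large-time profile in the radial case. The existence of a Lipschitz solution of \eqref{E} follows the lines of \cite{MWW,Jang}. Uniqueness needs a different idea, because the equation does not couple distinct level sets and has no strong comparison principle in $\Omega$. We show that the boundary supplies the coupling. First, Jacobi fields and moving planes show that $\vp$ is $C^1$ and has no critical points near $\pO$, whatever singularities its level sets develop further inside. The equation is therefore uniformly parabolic in the directions tangent to $\pO$. We then prove that a contact between $\lambda t+\vp$ and another solution spreads over the whole boundary.

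The rest of the paper is organized as follows. Section 2 introduces a change of variable and the traveling waves with large boundary slopes. Section 3 contains the a priori estimates and the criterion for global existence. In Section 4 we estimate the traveling waves near the boundary and construct $\vp$. In Section 5 we prove the strong comparison principle and the two theorems. Section 6 discusses the growth rate and the role of convexity.

\section{Traveling Waves}

We write $b_0:=\min b$ and fix $R$ with $\Omega\subset B_R(0)$. We let $d(x):=\operatorname{dist}(x,\pO)$, and $\pi(x)$ is the nearest boundary point when $d(x)$ is small. The letter $\beta$ denotes a smooth function on $\Ob$ with $\beta_\nu=b$. It can be taken to vanish outside any given neighborhood of $\pO$. For $\ve\ge0$, $p\in\R^n$ and $W=(\ve^2+|p|^2)^{1/2}>0$, set
$$
a_\ve(p):=I-\frac{p\otimes p}{W^2},\qquad \sigma_\ve(p):=a_\ve(p)^{1/2}=I-\frac{p\otimes p}{W(W+\ve)} .
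$$
Then $\operatorname{tr}a_\ve\ge n-1$. We write $X:Y=\operatorname{tr}(XY)$ and use the Hilbert--Schmidt norm for matrices. Both $a$ and $\sigma$ are smooth and $0$-homogeneous in $(\ve,p)$, so
\begin{equation}\label{lip}
|a_\ve(p)-a_0(p')|+|\sigma_\ve(p)-\sigma_0(p')|\le C\min\Big\{1,\frac{\ve+|p-p'|}{|p'|}\Big\}.
\end{equation}

If $u$ solves \eqref{P}, then $w:=G(u)$ solves
\begin{equation}\label{Pw}
w_t=a_\ve(Dw):D^2w+\frac{\mu|Dw|^2}{\ve^2+|Dw|^2}\ \text{ in }\Omega,\qquad w_\nu=b\ \text{ on }\pO,
\end{equation}
where $\ve=1/g(u)$ and $\mu=g'(u)/g(u)^2$. We regard $\ve$ and $\mu$ as functions of $w$. By (H2),
\begin{equation}\label{emu}
(\ve^2)'=-2\mu,\qquad \mu\ge0,\qquad \mu'\le0,\qquad \ve,\mu\to0\ \text{ as }w\to G(\infty).
\end{equation}
The following notion covers both \eqref{Pw} and its limit \eqref{LS}.

\begin{defn}\label{def}
Let $\delta\ge0$. Put $S_\delta(p):=\{a_\ve(p)\mid 0\le\ve\le\delta\}$ for $p\ne0$, and $S_\delta(0):=\{I-\xi\otimes\xi\mid|\xi|\le1\}$. A continuous function $v$ on $\Ob\times(t_1,t_2)$ is a $\delta$-lower solution if the following holds. Whenever $\psi\in C^2$, $v-\psi$ has a local maximum at $(x,t)$, and either $x\in\Omega$ or $\psi_\nu(x,t)>b(x)$, we have
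$$
\psi_t\le a:D^2\psi+\delta\quad\text{at }(x,t),\qquad\text{for some }a\in S_\delta(D\psi(x,t)).
$$
A $\delta$-upper solution is defined with local minima, $\psi_\nu<b$ and $\psi_t\ge a:D^2\psi-\delta$. A $\delta$-solution is both. We omit $\delta$ when $\delta=0$.
\end{defn}

For $\delta=0$ these are the usual viscosity solutions of \eqref{LS} (see \cite{ES,CGG,Giga}), and \eqref{E} means that $\lambda t+\vp$ is a solution. A classical solution of \eqref{Pw} with $\ve,\mu\le\delta$ is a $\delta$-solution. The set $\{(\delta,p,a)\mid a\in S_\delta(p)\}$ is closed, so a locally uniform limit of $\delta_k$-solutions with $\delta_k\to0$ is a solution.

Ma, Wang and Wei \cite{MWW} proved that, on a smooth uniformly convex domain and for any smooth Neumann data, \eqref{mcf} has a smooth solution of the form $\psi(x)+ct$. We apply this to the data $b/\ve$, $0<\ve\le1$, and write the traveling wave as $(\vp_\ve+\lambda_\ve t)/\ve$. Thus
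\begin{equation}\label{TW}
a_\ve(D\vp_\ve):D^2\vp_\ve=\lambda_\ve\ \text{ in }\Omega,\qquad (\vp_\ve)_\nu=b\ \text{ on }\pO,\qquad\vp_\ve(0)=0 .
\end{equation}
By the boundary condition, the minimum of $\vp_\ve-b_0|x|^2/(4R)$ and the maximum of $\vp_\ve-2\beta$ are attained in $\Omega$. Evaluating \eqref{TW} at these points gives
\begin{equation}\label{speed}
\frac{(n-1)b_0}{2R}\le\lambda_\ve\le C .
\end{equation}

\section{Global Well-posedness of \eqref{P}}

By standard parabolic theory \cite{Lie}, \eqref{P} has a unique classical solution on a maximal interval $[0,T)$, and it is smooth for $t>0$. It can be continued as long as $u$ stays in a compact subset of $(0,\infty)$ and $Du$ stays bounded. We begin with the height.

\begin{lemma}\label{lem:height}
There are $c,C>0$ such that $w\ge\min w(\cdot,0)$ and $ct-C\le w\le C(1+t)$ in $\Ob\times[0,T)$.
\end{lemma}

\begin{proof}
Regard $a=a_\ve(Dw)$ as a given matrix function. Since $w_t\ge a:D^2w$, the linear maximum principle allows us to compare $w$ from below with constants and with $\frac{b_0}{R}\big(\frac12|x|^2+(n-1)t\big)-C$. In particular $\ve$ and $\mu$ are bounded, by \eqref{emu}. Then $\beta+C(1+t)$ is an upper barrier for large $C$.
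\end{proof}

Although $Du$ is unbounded, $Dw$ is not. The auxiliary function in the next proof is of the type used in \cite{MWW}.

\begin{lemma}\label{lem:grad}
There is $C$ such that $|Dw|\le C$ in $\Ob\times[0,T)$, and
\begin{equation}\label{holder}
|w(x,t)-w(x,s)|\le C|t-s|^{1/2}\qquad\text{for }|t-s|\le1 .
\end{equation}
There is also $L=L(\Omega,b)$ such that $\ve^2+|D\vp_\ve|^2\le L^2$ in $\Ob$ for all $\ve\in(0,1]$.
\end{lemma}

\begin{proof}
Let $\kappa_0>0$ be the least principal curvature of $\pO$, and fix $\alpha>0$ with $\alpha R<\kappa_0$ and $4\alpha R^2\le1$. Set
$$
U:=w-\beta,\qquad Q:=\log|DU|+\tfrac\alpha2|x|^2 .
$$
On $\pO$ we have $U_\nu=0$. Differentiating this along the tangent vector $DU$ gives $D^2U(DU,\nu)\le-\kappa_0|DU|^2$. Hence $Q_\nu<0$ wherever $DU\neq0$. It therefore suffices to bound $M:=|DU|$ at a point of $\Omega$ where $DQ=0$, $D^2Q\le0$ and $Q_t\ge0$.

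At this point write $e=DU/M$, $a=a_\ve(Dw)=\sigma^2$, $W^2=\ve^2+|Dw|^2$, $S=|\sigma D^2U|$ and $Y=D^2w\,Dw$. We may assume that $M$ is large, so $W=M+O(1)$. The condition $DQ=0$ says that $D^2U\,e=-\alpha Mx$. The vector $N=Dw/|Dw|$ satisfies $|N-e|\le C/M$ and $a+N\otimes N\ge I$. Hence
$$
|D^2U|\le S+|D^2U\,N|\le S+\alpha RM+C|D^2U|/M,
$$
and so $|D^2U|\le C(S+M)$. It follows that
\begin{equation}\label{Y}
D^2w\,e=-\alpha Mx+O(1),\qquad Y=-\alpha M^2x+O(M+S).
\end{equation}
Differentiating \eqref{Pw} and using \eqref{emu}, we obtain
$$
w_{kt}-a^{ij}w_{ijk}=-\frac{2a^{ij}Y_iw_{jk}}{W^2}+\frac{\mu'|Dw|^2w_k}{W^2}
+\frac{2\mu}{W^4}\Big(\ve^2Y_k-(Y\cdot Dw)w_k+\mu|Dw|^2w_k\Big).
$$
We multiply by $e_k$. By \eqref{Y}, $a^{ij}Y_iw_{jk}e_k=\alpha^2M^3a(x,x)+O(M^2+MS)$, and $a(x,x)\ge0$. The term with $\mu'$ is nonpositive, and the last term is $O(1+S/M^2)$. Thus $e_k(U_{kt}-a^{ij}U_{ijk})\le C(1+S/M)$, and
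\begin{align*}
0\ge a:D^2Q-Q_t&=-\frac{e_k(U_{kt}-a^{ij}U_{ijk})}{M}+\frac{S^2}{M^2}-2\alpha^2a(x,x)+\alpha\operatorname{tr}a\\
&\ge-\frac CM+\frac{S^2-CS}{M^2}+\frac\alpha2 .
\end{align*}
This bounds $M$. The same computation applies to $\vp_\ve+\lambda_\ve t$, with constant $\ve$ and $\mu=0$, at a maximum point of $Q$ in $\Ob$. This gives $L$.

Finally, let $x_0\in\Ob$ and $r\in(0,1]$. Since $(x-x_0)\cdot\nu\ge0$ on $\pO$, the functions
$$
\beta(x)+U(x_0,s)\pm\Big[\|DU\|_\infty\Big(r+\frac{|x-x_0|^2}{r}\Big)+\frac{C(t-s)}r\Big]
$$
are barriers for $w$ in $t\ge s$. Taking $r=(t-s)^{1/2}$ gives \eqref{holder}.
\end{proof}

By these lemmas, $T$ is finite only if $u$ becomes unbounded. If $G(\infty)=\infty$, the upper bound in Lemma \ref{lem:height} excludes this. If $G(\infty)<\infty$, then $ct-C\le w<G(\infty)$ forces $T<\infty$. This proves Theorem \ref{thm:main}(i) and the global existence in (ii).

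\section{The Limiting Traveling Wave}

In the first two subsections we write $\vp$ for $\vp_\ve$. All constants depend only on $\Omega$ and $b$.

\subsection{Lower gradient estimate near the boundary}

Let $W=(\ve^2+|D\vp|^2)^{1/2}$ and $a=a_\ve(D\vp)=\sigma^2$, and put
$$
\cL f:=a:D^2f,\qquad \nabla f:=\sigma Df,\qquad \cA:=|\sigma D^2\vp\,\sigma|/W .
$$
Here $\cA$ is the norm of the second fundamental form of the graph of $\vp/\ve$, and $\cA\ge\lambda_\ve/(\sqrt n\,W)$. Differentiating \eqref{TW} gives
$$
\cL\vp_k=2\nabla W\cdot\nabla\vp_k/W,\qquad \cL W=\cA^2W+2|\nabla W|^2/W .
$$
Consequently,
\begin{equation}\label{jacobi}
\cL j=-\cA^2j\qquad\text{for}\quad j=\frac{\xi\cdot D\vp+k}{W},\quad\xi\in\R^n,\ k\in\R .
\end{equation}
We compare two of these Jacobi fields, adapting a device from the curvature estimates of Ecker and Huisken \cite{EH}. Fix $c_0:=b_0/(8L)$ and $m:=1+2/c_0^2$.

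\begin{lemma}\label{lem:J}
Let $|e|=1$ and $q=e\cdot D\vp/W$. Let $j$ be as in \eqref{jacobi}, and set $J:=j/(q-c_0)$. At points where $q\ge2c_0$ and $j>0$, we have $j\le J\le j/c_0$ and
$$
\cL J\ge\frac{c_0}2\cA^2J-(m-1)\frac{|\nabla J|^2}{J},\qquad \cL(J^m)\ge0 .
$$
\end{lemma}

\begin{proof}
We have $|\nabla q|=|\sigma D^2\vp\,\sigma^2e|/W\le\cA$. By \eqref{jacobi} for $j$ and $q$,
$$
(q-c_0)\cL J=c_0\cA^2J-2\nabla q\cdot\nabla J\ge\frac{c_0}2\cA^2J-\frac{2|\nabla J|^2}{c_0J}.
$$
Since $c_0\le q-c_0\le1$, the assertions follow.
\end{proof}

Fix $y\in\pO$ and set
$$
e:=\nu(y),\qquad \ell(x):=(y-x)\cdot e,\qquad \Omega_\tau:=\{x\in\Omega\mid\ell(x)<\tau\}.
$$
The boundary of the cap $\Omega_\tau$ consists of a flat part, where $\ell=\tau$, and a curved part in $\pO$. Note that $\cL\ell=0$.

\begin{lemma}\label{lem:cap}
There are $\tau_*,c_1,C>0$, independent of $y$ and $\ve$, such that, with $\gamma=1/m$,
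\begin{equation}\label{cap}
e\cdot D\vp\ge c_1,\qquad |e\cdot D\vp-b(y)|\le C\ell^{\gamma}\qquad\text{in }\Omega_{\tau_*}.
\end{equation}
\end{lemma}

\begin{proof}
Uniform convexity gives $|x-y|^2\le C\ell(x)$ in $\Ob$. Hence
\begin{equation}\label{bdry}
|\nu-e|+|e\cdot D\vp-b(y)|\le C\sqrt\ell\qquad\text{on }\pO .
\end{equation}
Choose $\tau_0$ so that $\nu\cdot e>0$ and $e\cdot D\vp\ge b_0/2$ on the curved part of $\partial\Omega_{\tau_0}$.

\smallskip
1. \emph{We have $e\cdot D\vp\ge-b_0/2$ in some cap $\Omega_{\tau_1}$.}
Take $j=(-e\cdot D\vp-b_0/4)/W$. Where $j>0$ we have $-e\cdot D\vp/W\ge2c_0$, so Lemma \ref{lem:J} applies with $-e$ in place of $e$, and $J\le1/c_0$. On the boundary of $\Omega_{\tau_0}\cap\{j>0\}$, either $j=0$ or $\ell=\tau_0$. The maximum principle gives $J^m\le c_0^{-m}\ell/\tau_0$ in this set. Thus $-e\cdot D\vp\le b_0/4+C\ell^\gamma$ in $\Omega_{\tau_0}$, and we take $\tau_1\le\tau_0$ small.

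\smallskip
2. \emph{We have $e\cdot D\vp\ge0$ in some cap $\Omega_{\tau_2}$.}
We use Alexandrov's reflection. For $\tau\le\tau_1/2$, the map $x\mapsto x^\tau:=x-2(\tau-\ell(x))e$ sends $\Omega_\tau$ into $\Omega_{\tau_1}$, because $\nu\cdot e>0$ on the curved part. The function $\vp^\tau(x):=\vp(x^\tau)$ solves the equation in \eqref{TW} and equals $\vp$ on the flat part of $\partial\Omega_\tau$. On the curved part, Step 1 and \eqref{bdry} give
$$
\vp^\tau_\nu\le-e\cdot D\vp(x^\tau)+C\sqrt\tau\le b_0/2+C\sqrt\tau<\vp_\nu
$$
for all $\tau\le\tau_2$, if $\tau_2$ is small. By the maximum principle, $\vp^\tau\le\vp$ in $\Omega_\tau$. Differentiating on the flat part, we get $e\cdot D\vp\ge0$ where $\ell=\tau$.

\smallskip
3. \emph{The first estimate in \eqref{cap}.}
By Step 2 and \eqref{jacobi}, $q=e\cdot D\vp/W$ satisfies $q\ge0$ and $\cL q\le0$ in $\Omega_{\tau_2}$. On the curved part, $q\ge4c_0$. Hence $q\ge4c_0(1-\ell/\tau_2)$, and $q\ge2c_0$ in $\Omega_{\tau_2/2}$.

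Now apply Lemma \ref{lem:J} with $j=1/W$. By \eqref{speed}, $\cA\ge cJ$. Put $s=\tau_2/2-\ell$. The function $sJ$ vanishes on the flat part of $\partial\Omega_{\tau_2/2}$. It is bounded on the curved part, where $W\ge b_0$. At an interior maximum we have $|\nabla J|\le J/s$, and
$$
0\ge s\cL J+2\nabla s\cdot\nabla J\ge c\,sJ^3-(m+1)J/s .
$$
Thus $sJ\le C$. With $\tau_*=\tau_2/4$ we obtain $W\ge c$ and $e\cdot D\vp=qW\ge c_1$ in $\Omega_{\tau_*}$.

\smallskip
4. \emph{The second estimate in \eqref{cap}.}
Take $j=\pm(e\cdot D\vp-b(y))/W$. By Step 3, $J$ is bounded in $\Omega_{\tau_*}$. Since $m\ge2$, \eqref{bdry} shows that $J^m\le C\ell$ on the boundary of $\Omega_{\tau_*}\cap\{j>0\}$. By Lemma \ref{lem:J}, the same inequality holds inside.
\end{proof}

\subsection{Continuity of the gradient}

Fix a small $d_0\in(0,\tau_*/2)$, and let $\Sigma:=\{x\in\Omega\mid d(x)<d_0\}$.

\begin{lemma}\label{lem:C1}
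All derivatives of $\vp$ are bounded on compact subsets of $\Sigma$, uniformly in $\ve$. Moreover,
$$
|D\vp(x)-D\vp(y)|\le C|x-y|^{\gamma/2}\qquad\text{for }x\in\Ob,\ y\in\pO .
$$
\end{lemma}

\begin{proof}
Let $x_0\in\Sigma$, $d=d(x_0)$ and $y_0=\pi(x_0)$. Use coordinates $(x',x_n)$ centered at $x_0$, with $e_n=\nu(y_0)$. By \eqref{cap}, in $B_{d/2}(x_0)$ we have $\vp_n\ge c_1$ and $\vp_n=b(y_0)+O(d^\gamma)$. Hence the relation
$$
\vp(x',h(x',s))=\vp(x_0)-\lambda_\ve s
$$
defines a smooth function $h$ for $|x'|,|s|\le cd$, with $|D'h|\le C$ and $h_s=-\lambda_\ve/\vp_n$. The traveling wave $z=(\vp(x)-\vp(x_0)+\lambda_\ve t)/\ve$ is locally the graph
$$
x_n=\hat h(x',z,t):=h(x',t-\ve z/\lambda_\ve).
$$
Thus $\hat h$ solves \eqref{mcf} in the variables $(x',z)$, with bounded gradient, in a parabolic cylinder of radius comparable to $d$. The interior estimates for this equation \cite{EH} give $|D^k\partial_t^i\hat h|\le C_{k,i}\,d^{1-k-2i}$ in a smaller cylinder. Since $|h_s|\ge c$, the first assertion follows from the implicit function theorem.

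The function $\hat h_t+\lambda_\ve/b(y_0)$ is $O(d^\gamma)$. It solves the linearized equation, which has no zeroth order term. The interior gradient estimate for this equation gives $|D'h_s(0,0)|\le Cd^{\gamma-1}$. Now $N:=D\vp/|D\vp|$ equals $(-D'h,1)/(1+|D'h|^2)^{1/2}$, evaluated at $s=(\vp(x_0)-\vp(x))/\lambda_\ve$. Therefore
\begin{equation}\label{N}
|DN|\le Cd^{-1},\qquad|\partial_{\nu(\pi(x))}N|\le Cd^{\gamma-1}\qquad\text{in }\Sigma .
\end{equation}

For the second assertion we may assume that $r=|x-y|$ is small. Move $x$ and $y$ along their normal lines to the depth $\sqrt r$. By \eqref{N}, this changes $N$ by at most $Cr^{\gamma/2}$. The two new points are within $Cr$ of each other, so the values of $N$ there differ by at most $C\sqrt r$. Hence $|N(x)-N(y)|\le Cr^{\gamma/2}$. With $e=\nu(y)$ we have $D\vp=(e\cdot D\vp)N/(e\cdot N)$, and \eqref{cap} completes the proof.
\end{proof}

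\subsection{Convergence of the traveling waves}

By \eqref{speed} and Lemmas \ref{lem:grad} and \ref{lem:C1}, there is a sequence $\ve\to0$ along which $\lambda_\ve\to\lambda>0$ and $\vp_\ve\to\vp$ in $C(\Ob)$. After decreasing $d_0$, the convergence also holds in $C^1(\overline\Sigma)$ and $C^\infty_{loc}(\Sigma)$. From now on $\vp$ denotes this limit, and
$$
\Phi(x,t):=\lambda t+\vp(x).
$$
Since $\lambda_\ve t+\vp_\ve$ is an $\ve$-solution, we have proved the following.

\begin{thm}\label{thm:exist}
The pair $(\lambda,\vp)$ solves \eqref{E}. The function $\vp$ is $L$-Lipschitz and belongs to $C^1(\overline\Sigma)\cap C^\infty(\Sigma)$. It satisfies $\vp_\nu=b$ on $\pO$ classically, and $\nu(\pi(x))\cdot D\vp(x)\ge c_1$ in $\overline\Sigma$.
\end{thm}

\section{General Solutions}

We compare general solutions with $\Phi$, under two conventions. First, Lemmas \ref{lem:double}--\ref{lem:side} and Theorem \ref{thm:smp} are written for lower solutions. Their counterparts for upper solutions follow from the same proofs applied to $(-v,-\vp,-\lambda,-b)$, keeping the signs of the penalty terms $\rho\beta$ and $\eta^2\beta$. Second, when we maximize over a time interval ending at $t_*$, we subtract as usual a term $\vartheta/(t_*-t)$, with $\vartheta>0$ chosen last. This keeps the maximum away from $t_*$ and only increases the time derivative of the test function, so we do not display it.

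\subsection{Comparison with the limiting wave}

\begin{lemma}\label{lem:double}
Let $v$ be a $\delta$-lower solution, and let $P_1,P_2,\psi$ be smooth. Suppose that
\begin{equation}\label{Psi}
\Psi:=v(x,t)-\Phi(y,t)-P_1(x,t)+P_2(y)-\psi(x-y)
\end{equation}
has a local maximum at $(x,y,t)$ with $y\in\Omega$. Suppose that $p_i:=DP_i+D\psi\ne0$ there for $i=1,2$, and that $x\in\Omega$ or $p_1\cdot\nu(x)>b(x)$. Then, for some $\ve\in[0,\delta]$,
$$
\partial_tP_1\le a_\ve(p_1):D^2P_1-a_0(p_2):D^2P_2+2|D^2\psi|\,|\sigma_\ve(p_1)-\sigma_0(p_2)|^2+\delta .
$$
\end{lemma}

\begin{proof}
We use the Crandall--Ishii lemma \cite[Theorem 3.2]{CIL} in the variables $(x,t)$ and $y$. Together with Definition \ref{def}, it gives symmetric matrices $X,Y$ such that
$$
\lambda+\partial_tP_1\le a_\ve(p_1):(X+D^2P_1)+\delta,\qquad\lambda\ge a_0(p_2):(Y+D^2P_2),
$$
and $X(\xi,\xi)-Y(\xi',\xi')\le2|D^2\psi||\xi-\xi'|^2$ for all $\xi,\xi'$. Take for $\xi,\xi'$ corresponding columns of $\sigma_\ve(p_1)$ and $\sigma_0(p_2)$, and sum.
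\end{proof}

The next lemma uses a quartic penalty, as in the error estimates for the regularized level set equation in \cite{Dec}.

\begin{lemma}\label{lem:weak}
There are $\delta_0,C>0$ such that every $\delta$-lower solution $v$ with $0\le\delta\le\delta_0$ satisfies, for $s\le t$,
$$
\max_{\Ob}(v-\Phi)(\cdot,t)\le\max_{\Ob}(v-\Phi)(\cdot,s)+C\delta^{1/3}(1+t-s).
$$
\end{lemma}

\begin{proof}
We may assume $\delta>0$. Let $\rho=\delta^{1/3}$, and choose $\beta$ to vanish where $d\ge d_0/2$. Maximize \eqref{Psi} over $\Ob\times\Ob\times[s,t_*]$, with
$$
P_1=(1+\rho)\beta+K\rho(t-s),\qquad P_2=(1-\rho)\beta,\qquad\psi(z)=\frac{|z|^4}{4\rho^3}.
$$
Since $\vp$ is Lipschitz, a maximum point satisfies $|x-y|\le C\rho$. It therefore suffices to show that $t=s$ at this point, when $K$ is a large constant.

Suppose $t>s$. If $y\in\pO$, convexity shows that the derivative of $\Psi$ in $y$ along $\nu(y)$ is at most $-\rho b_0$, which is impossible. If $x\in\pO$, convexity gives $p_1\cdot\nu\ge(1+\rho)b>b$. There remain three cases.

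If $y\in\Sigma$, then $|p_2|=|D\vp(y)|\ge c_1$, while $|p_1-p_2|\le C\rho$ and $|D^2\psi|\le C/\rho$. Lemma \ref{lem:double} and \eqref{lip} give $K\rho\le C\rho$.

If $y\notin\Sigma$ and $x\ne y$, then $\beta=0$ near $x$ and $y$. So $p_1=p_2=:p\ne0$ and $|D^2\psi|\le C|p|^{2/3}/\rho$. By \eqref{lip}, $|\sigma_\ve(p)-\sigma_0(p)|^2\le C(\delta/|p|)^{2/3}$. Hence $K\rho\le C\delta^{2/3}/\rho+\delta\le C\rho$.

If $y\notin\Sigma$ and $x=y$, we fix one of $x,y$ and vary the other. The resulting test functions have vanishing first and second space derivatives. Thus $\lambda+K\rho\le\delta$ and $\lambda\ge0$, so $K\rho\le\delta$.

Each case is impossible for large $K$.
\end{proof}

\subsection{A strong comparison principle}

In this subsection $v$ is a lower solution on $\Ob\times\R$ with $v\le\Phi$. We study the closed set
$$
\mathcal K:=\{(x,t)\in\Ob\times\R\mid v(x,t)=\Phi(x,t)\}.
$$
First we carry a contact point to the boundary, along a level set of $\Phi$.

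\begin{lemma}\label{lem:up}
If $(x_0,t_0)\in\mathcal K$ and $x_0\in\Sigma$, then $(\pi(x_0),t')\in\mathcal K$ for some $t'$ with $0\le t_0-t'\le Ld(x_0)/\lambda$.
\end{lemma}

\begin{proof}
Let $s_0=\Phi(x_0,t_0)$, and define $t'$ by $\Phi(\pi(x_0),t')=s_0$. By Theorem \ref{thm:exist}, $t'$ lies in the stated range, and the equation $\Phi(x(t),t)=s_0$ defines a smooth path $x(t)$, $t'<t\le t_0$, on the segment from $\pi(x_0)$ to $x_0$. Since $\mathcal K$ is closed, it suffices to show that this path lies in $\mathcal K$.

Suppose that $(x(t_1),t_1)\notin\mathcal K$. Write $z=x-x(t)$, and consider the tube $\mathcal T=\{|z|\le r,\ t_1\le t\le t_0\}$. For small $r$ it lies in $\Sigma\times\R$, and $v<\Phi$ on its bottom. On $\mathcal T\cap\{\Phi=s_0\}$ we have $D\vp\cdot z=O(|z|^2)$, so we may also assume $a_0(D\vp)(z,z)\ge|z|^2/2$ there.

The linearization of $a_0(Dv):D^2v-v_t$ at $\Phi$ has the form
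$$
\mathcal M\zeta=a_0(D\vp):D^2\zeta+B\cdot D\zeta-\zeta_t,
$$
with smooth coefficients in $\mathcal T$. Increasing functions of $\Phi$ solve the same equation as $\Phi$, so $\mathcal M[(\Phi-s_0)^2]=0$. Let $q=r^2-|z|^2$. For large $k$,
$$
e^{kt}\mathcal M[e^{-kt}q^2]\ge kq^2-Cq+4r^2>0\qquad\text{on }\mathcal T\cap\{\Phi=s_0\}.
$$
By continuity, for large $k'$ the function $\zeta:=e^{-kt}q^2-k'(\Phi-s_0)^2$ satisfies $\mathcal M\zeta>0$ on $\mathcal T\cap\{\zeta\ge0\}$. Hence, for small $\eta>0$, $\Phi-\eta\zeta$ is a strict classical upper solution on this set, with nonzero gradient.

The function $v-\Phi+\eta\zeta$ is positive at $(x_0,t_0)$, so its maximum over $\mathcal T$ is attained where $\zeta>0$. This excludes the lateral boundary. The bottom is excluded for small $\eta$. This contradicts Definition \ref{def}.
\end{proof}

Next we move a contact point in a prescribed tangential direction. We have no bound for $D^2\vp$ at the boundary, so we cannot linearize as above. Instead we double the variables and use the continuity of $D\vp$. This is similar in spirit to Caffarelli's perturbation by sup-convolutions \cite{Caf}.

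\begin{lemma}\label{lem:side}
There is $R_0=R_0(\Omega,b)$ with the following property. Let $(y_0,t_0)\in\mathcal K$ with $y_0\in\pO$, and let $\xi$ be a unit tangent vector at $y_0$. Then, for every sufficiently small $r>0$, there is $x\in\Ob$ such that
\begin{equation}\label{target}
(x,t_0-r^2)\in\mathcal K,\qquad|x-y_0|\le R_0r,\qquad|(x-y_0)'-r\xi|\le r/2 .
\end{equation}
Here the prime denotes projection onto the tangent plane at $y_0$.
\end{lemma}

\begin{proof}
Choose coordinates with $(y_0,t_0)=(0,0)$ and $\nu(0)=-e_n$. Let $p_0=D\vp(0)$.

\smallskip
1. \emph{The barrier.} Since $p_0\cdot\nu\ge b_0$, the tangential block of $a_0(p_0)$ has eigenvalues in $[b_0^2/L^2,1]$. Fix a smooth $\chi\not\equiv0$, supported in $\{|x'|<1/2\}$, with $0\le\chi\le1$. Let $V(x',t)$ be the bounded solution of
$$
V_t=a_0(p_0):D^2V\ \text{ for }t>-1,\qquad V(x',-1)=\chi(x'-\xi).
$$
Then $0\le V\le1$, and $V(0,0)\ge(2n+2)\theta$ for some $\theta=\theta(\Omega,b)>0$. Choose $R_0$ with $\theta(R_0^2-R_0)\ge1$, and set
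$$
\zeta(x,t):=V(x',t)-\theta\big(|x|^2-x_n+1+2n(t+1)\big).
$$
For $|x|\le R_0$ and $-1\le t\le0$ we have
\begin{equation}\label{zeta}
a_0(p_0):D^2\zeta-\zeta_t=2\theta,\qquad\zeta_{x_n}=\theta(1-2x_n),\qquad\zeta(0,0)\ge\theta .
\end{equation}
Moreover, $\zeta<0$ if $|x|=R_0$, and also if $t=-1$ and $|x'-\xi|\ge1/2$.

Let $\zeta^r(x,t):=\kappa\,\zeta(x/r,t/r^2)$, where $\kappa\in(0,1)$ is fixed below. On $\pO\cap B_{R_0r}$ we have $x_n=O(r^2)$ and $\nu=-e_n+O(r)$. Hence $\zeta^r_\nu<0$ there for small $r$.

\smallskip
2. \emph{The maximum point.} Near $0$, define
$$
P(x):=p_0\cdot x-d(x)\,(b-p_0\cdot\nu)(\pi(x)).
$$
Then $P$ is smooth, $P_\nu=b$ and $DP(0)=p_0$. Since $\vp\in C^1(\overline\Sigma)$,
$$
\omega:=\sup_{\Omega\cap B_{2R_0r}}|D(\vp-P)|\to0\qquad\text{as }r\to0 .
$$
Take $r\le\kappa$ so small that $\omega^2\le\min\{\kappa\theta,1/16\}$, and suppose that no $x$ satisfies \eqref{target}. Let $\eta>0$ be small, depending on $r$. Maximize \eqref{Psi} with
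$$
P_1=P-\eta\zeta^r,\qquad P_2=P-\eta^2\beta,\qquad\psi(z)=\frac{|z|^2}{2\eta},
$$
over $x,y\in\Ob$ with $|x|\le R_0r$, $|y|\le2R_0r$, and $-r^2\le t\le0$. Explicitly,
$$
\Psi=(v-\Phi+\eta\zeta^r)(x,t)+(\vp-P)(x)-(\vp-P)(y)-\frac{|x-y|^2}{2\eta}-\eta^2\beta(y).
$$
Hence $\Psi\le(v-\Phi+\eta\zeta^r)(x,t)+\eta\omega^2/2+C\eta^2$, whereas $\Psi(0,0,0)\ge\eta\kappa\theta-C\eta^2$. At a maximum point, therefore, $v-\Phi+\eta\zeta^r>0$.

In particular $\zeta^r>0$, so $|x|<R_0r$. Also $t>-r^2$. Indeed, at $t=-r^2$ our supposition gives a negative upper bound for $v-\Phi$, independent of $\eta$, on the set where $\zeta^r>0$. Comparison with the point $(x,x,t)$ gives $|x-y|\le2\eta(\omega+C\eta^2)\le\eta$, so $|y|<2R_0r$.

If $y\in\pO$, the derivative of $\Psi$ in $y$ along $\nu(y)$ is at most $-\eta^2b_0$, which is impossible. If $x\in\pO$, then
$$
p_1\cdot\nu=b-\eta\zeta^r_\nu+(x-y)\cdot\nu(x)/\eta>b .
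$$
Finally, $p_2=D\vp(y)$ and $|p_1-p_2|\le C\eta(1+\kappa/r)$. Thus $p_1$ and $p_2$ are as close to $p_0$ as we wish, when $r$ and then $\eta$ are small.

\smallskip
3. \emph{The contradiction.} Lemma \ref{lem:double} applies with $\delta=0$. With \eqref{lip}, it gives
$$
\eta\big(a_0(p_1):D^2\zeta^r-\zeta^r_t\big)\le C\Big(|p_1-p_2|+|x-y|+\eta^2+\frac{|p_1-p_2|^2}\eta\Big)\le C_1\eta\Big(1+\frac\kappa r\Big)^2,
$$
where $C_1$ is independent of $\kappa$, $r$ and $\eta$. By \eqref{zeta}, the left side is at least $\eta\kappa\theta/r^2$. Since $r\le\kappa$, we get $\theta\le4C_1\kappa$. This is false if we fix $\kappa<\theta/(4C_1)$ at the start.
\end{proof}

\begin{thm}\label{thm:smp}
There is $T_0=T_0(\Omega,b)$ such that, if $v=\Phi$ at a point $(y_0,t_0)\in\pO\times\R$, then $v=\Phi$ on $\pO\times(-\infty,t_0-T_0]$.
\end{thm}

\begin{proof}
Let $\Gamma=\mathcal K\cap(\pO\times\R)$, and let $\varrho$ be the geodesic distance on $\pO$. Lemmas \ref{lem:side} and \ref{lem:up} give a constant $C_0=C_0(\Omega,b)$ with the following property. For $(y,t)\in\Gamma$, a unit tangent vector $\xi$ at $y$, and every small $r>0$, there is $(\tilde y,\tilde t)\in\Gamma$ with
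\begin{equation}\label{step}
\varrho(\tilde y,\exp_y(r\xi))\le\tfrac34r,\qquad t-C_0r\le\tilde t\le t-r^2 .
\end{equation}

Fix $y_*\in\pO$, and minimize $\varrho(y,y_*)$ over the nonempty compact set
$$
\big\{(y,t)\in\Gamma\ \big|\ 0\le t_0-t\le4C_0\big(\varrho(y_0,y_*)-\varrho(y,y_*)\big)\big\}.
$$
If the minimum were positive, we could apply \eqref{step} along a shortest geodesic to $y_*$. This would lower the distance by at least $r/4$ without leaving the set. Hence
\begin{equation}\label{reach}
(y_*,t)\in\Gamma\quad\text{for some }t\text{ with }\ 0\le t_0-t\le4C_0\varrho(y_0,y_*).
\end{equation}

Now consider the closed set $E=\{t\mid(y_*,t)\in\Gamma\}$. Given $t\in E$, take one step \eqref{step} from $(y_*,t)$, and return to $y_*$ by \eqref{reach}. This gives a point of $E$ in $[t-8C_0r,\,t-r^2]$, for every small $r$. So every point of $E$ is a limit of smaller points of $E$. If $s<t$ and $t\in E$, the least element of $E\cap[s,t]$ must therefore be $s$. Thus $E\supset(-\infty,t_0-T_0]$, with $T_0=4C_0\max\varrho$.
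\end{proof}

\subsection{Convergence of general solutions}

We use two standard facts about the level set equation in $\Omega$ \cite{CGG,ES,Giga}. A continuous nondecreasing function of a solution is a solution. Two continuous solutions that are ordered on the parabolic boundary of $\Omega\times(t_1,t_2]$ are ordered inside.

\medskip
\noindent{\it Proof of Theorem} \ref{thm:E}.
Let $v$ be a uniformly continuous solution of \eqref{LS}, and set
$$
M(t):=\max_{\Ob}(v-\Phi)(\cdot,t),\qquad m(t):=\min_{\Ob}(v-\Phi)(\cdot,t).
$$
By Lemma \ref{lem:weak} with $\delta=0$, $M$ is nonincreasing and $m$ is nondecreasing. By uniform continuity, $M-m$ is bounded. Hence $M$ and $m$ have finite limits $M_-\ge m_-$ as $t\to-\infty$, and $m_-\le v-\Phi\le M_-$. We must show that $M_-=m_-$.

Along a sequence $t_k\to-\infty$, the functions $v(x,t+t_k)-\lambda t_k$ converge locally uniformly to a solution $\hat v$. At every time, $\hat v-\Phi$ has maximum $M_-$ and minimum $m_-$. We claim that both values are attained on $\pO\times\R$.

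Let $s_0=\min\vp$. The functions $\Phi_\pm:=\Phi\pm(s_0-\Phi)_+$ solve the level set equation in $\Omega$, and they equal $\Phi$ at $t=0$. Choose $T_1>0$ so that $s_0-\Phi\ge M_--m_-$ at $t=-T_1$. Let $M'$ and $m'$ be the maximum and the minimum of $\hat v-\Phi$ on $\pO\times[-T_1,0]$. Then
$$
\Phi_-+m'\le\hat v\le\Phi_++M'
$$
on the parabolic boundary of $\Omega\times(-T_1,0]$, and hence inside. At $t=0$ this gives $M'=M_-$ and $m'=m_-$, as claimed.

Apply Theorem \ref{thm:smp} to $\hat v-M_-\le\Phi$, and its counterpart to $\hat v-m_-\ge\Phi$. At sufficiently negative times, $\hat v-\Phi$ equals both $M_-$ and $m_-$ on $\pO$. So $M_-=m_-$, and $v-\Phi$ is constant.

If $(\tilde\lambda,\tilde\vp)$ is any solution of \eqref{E}, we take $v=\tilde\lambda t+\tilde\vp$ and obtain $(\tilde\lambda,\tilde\vp)=(\lambda,\vp)$. The remaining assertions are in Theorem \ref{thm:exist}.\hfill$\Box$

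\medskip
In particular, the whole family $(\lambda_\ve,\vp_\ve)$ converges to $(\lambda,\vp)$ as $\ve\to0$.

\medskip
\noindent{\it Proof of Theorem} \ref{thm:main}.
Part (i) and global existence were proved in Section 3. Assume $G(\infty)=\infty$. By Lemma \ref{lem:grad}, the functions $w(x,t+s)-w(0,s)$ have a common modulus of continuity. By Lemma \ref{lem:height} and \eqref{emu}, $\ve(w)$ and $\mu(w)$ tend to zero uniformly as $t\to\infty$. Hence every limit as $s\to\infty$ is a uniformly continuous solution of \eqref{LS} vanishing at $(0,0)$. By Theorem \ref{thm:E} it is $\Phi$. This proves \eqref{conv}.

For (iii), note that \eqref{emu} gives $2\mu(w)\le\ve(w-1)^2$. So, for large $k$, $w$ is a $\delta_k$-solution on $t>k-1$, where $\delta_k=\ve(ck-C)$ for suitable $c,C>0$. Since $\ve$ is decreasing and
$$
\int_0^\infty\ve(w)^{1/3}\,dw=\int_1^\infty g(s)^{-4/3}\,ds<\infty,
$$
we have $\sum_k\delta_k^{1/3}<\infty$. Let $M(t)$ and $m(t)$ now denote the maximum and the minimum of $(w-\Phi)(\cdot,t)$. Applying Lemma \ref{lem:weak} on successive unit intervals, we get
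$$
m(k)-C\sum_{i\ge k}\delta_i^{1/3}\le m(t)\le M(t)\le M(k)+C\sum_{i\ge k}\delta_i^{1/3}\qquad\text{for }t\ge k .
$$
By \eqref{conv}, $M(k)-m(k)\to0$. Therefore $w-\Phi$ converges uniformly to a constant. For $g(s)=s$ we have $w=\log u$, and \eqref{robin} follows.\hfill$\Box$

\section{The Growth Rate}

We first show that, among domains of given mean width, the ball has the slowest growth.

\begin{prop}
Let $b\equiv1$, and let $\Omega$ have mean width $\mathsf w$ and inradius $\mathsf r$. Then
$$
\frac{2(n-1)}{\mathsf w}\le\lambda\le\frac{n-1}{\mathsf r},
$$
with equalities for balls. For $n=2$ the first inequality reads $\lambda\ge2\pi/|\pO|$.
\end{prop}

\begin{proof}
Put the origin at the center of a largest inscribed ball. Then $x\cdot\nu\ge\mathsf r$ on $\pO$, so $\big((n-1)t+|x|^2/2\big)/\mathsf r$ is an upper solution. Lemma \ref{lem:weak} gives the second inequality.

For the first, let $k=(n-1)/\lambda_\ve$ and $\psi(p)=\max_{\Ob}(p\cdot x-\vp_\ve(x))$. For $0<|p|<1$ the maximum is attained at some $x\in\Omega$. There $D\vp_\ve=p$ and $D^2\vp_\ve\ge0$, so $a_0(p):D^2\vp_\ve\le\lambda_\ve$. Using the point $x+kq$ in the definition of $\psi(p+q)$, we get
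$$
\psi(p+q)\ge\psi(p)+q\cdot x+k|q|^2-\tfrac12k^2D^2\vp_\ve(x)(q,q)+o(|q|^2).
$$
Hence $a_0(p):D^2\psi\ge2k(n-1)-k^2\lambda_\ve=(n-1)k$ almost everywhere in $\{0<|p|<1\}$. Since $\psi$ is convex, this also holds in the sense of measures. For the spherical mean $\bar\psi$ it says that $\bar\psi'(r)\ge kr$ for a.e. $r<1$. On the other hand, $D\psi\in\Ob$, so $\bar\psi'$ is at most the mean of the support function of $\Omega$, which is $\mathsf w/2$. Thus $k\le\mathsf w/2$, and we let $\ve\to0$.
\end{proof}

Without uniform convexity, different parts of the graph may grow at different rates.

\begin{prop}
Let $n\ge2$ and $g(s)=s$. There are a smooth bounded convex domain $\Omega$ and a smooth $b>0$ such that, for every time-global solution of \eqref{P} with $u_0\ge1$, the ratio $\max u(\cdot,t)/\min u(\cdot,t)$ grows at least exponentially. The same happens with $b\equiv1$ on a suitable nonconvex domain.
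\end{prop}

\begin{proof}
Write $x=(x_1,x')$. Let $0<\rho\le1/2$, and let $k\ge1$ be an integer. Take $\Omega$ so that its section at $x_1$ is $\{|x'|<1/2\}$ for $0\le x_1\le1$, is $\{|x'|<\rho\}$ for $2\le x_1\le4$, is contained in $\{|x'|<\rho\}$ for $4\le x_1\le5$, and is empty for $x_1>5$. Let $b=1$ for $x_1\le1$ and $b=k$ for $x_1\ge2$. We keep the part $\Omega\cap\{x_1\le1\}$, and $\beta$ on it, independent of $\rho$ and $k$.

Let $\psi(x_1)$ be smooth for $x_1<1$, zero for $x_1\le0$, and equal to $-\log(1-x_1)$ near $1$. For $\ve\le1$ we have $a_\ve^{11}(D(\beta+\psi))\le C/(1+\psi'^2)$, so $a_\ve^{11}\psi''$ is bounded. Since $u\ge1$, the function $\beta+\psi+C_*t+C$ is an upper barrier for $w=\log u$ in $\{x_1<1\}$, with $C_*$ independent of $\rho$ and $k$. Thus $u\le Ce^{C_*t}$ for $x_1\le0$.

In $\Omega\cap\{x_1>2\}$, let $V=(x_1-2)\big(1+|x'|^2/(4\rho)\big)$. Direct computation gives $|DV|^2\le5$, $V_\nu\le V$ on $\pO$, $\Delta V\ge V/(20\rho)$, and
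$$
a_0(DV):D^2V\ge\frac{V}{2\rho|DV|^2}\Big(1-\frac{3|x'|^2}{4\rho}\Big)\ge\frac V{20\rho}.
$$
The matrix $a_1(p)$ is a convex combination of $I$ and $a_0(p)$, and $D^2(V^k)\ge kV^{k-1}D^2V$. Hence $c\,e^{kt/(20\rho)}V^k$, which vanishes at $x_1=2$, is a lower barrier for $u$ when $c>0$ is small.

It remains to arrange that $k/(20\rho)>C_*$. We may take $\rho=1/2$, $\Omega$ convex and $k$ large. Alternatively, we may take $k=1$, $b\equiv1$ and $\rho$ small.
\end{proof}

\begin{remark}\rm
The assumption $n\ge2$ enters in two ways. The inequality $\operatorname{tr}a_\ve\ge n-1>0$ gives the positive speed $\lambda$ and the gradient bound for $G(u)$. The connectedness of $\pO$ lets a contact spread over the whole boundary in Theorem \ref{thm:smp}, which takes the place of the zero number argument. Both fail for $n=1$, where the limit is the grim reaper of \cite{LWY}.
\end{remark}

\end{document}
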